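# A short proof of the tail asymptotics for the superdiffusive elephant random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guérin, Laulin, Raschel and Simon found the exact behaviour at $\pm\infty$ of the density of the superdiffusive limit of the elephant random walk. We give a short proof of their theorem, with the same constants, starting from the transition probabilities of the walk. One contour integral shows that the density is a signed scale mixture of Mittag-Leffler densities. The right tail comes from an atom at one end of the mixing measure, and the left tail from an integrable singularity at the other end.

## 1. Introduction

Fix $a\in(1/2,1)$. The elephant random walk with memory parameter $p=(1+a)/2$ and first step $+1$ satisfies $S_1=1$ and

$$
\mathbb P(S_{n+1}=S_n\pm1\mid S_1,\dots,S_n)=\tfrac12\,(1\pm aS_n/n). \tag{1}
$$

The limit $L=\lim n^{-a}S_n$ exists almost surely [1], [2, Thm 3.7]. Put

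$$
\tau=\tfrac12\,\mathrm B\Big(\tfrac12+\tfrac1{2a},\,1-\tfrac1{2a}\Big),\qquad \rho=\tau^a,\qquad \delta=\frac{1-a}{1+a},\qquad \mathcal E(x)=e^{-(1-a)(a^ax/\rho)^{1/(1-a)}}.
$$

Our aim is the main result of Guérin, Laulin, Raschel and Simon [9, Thms 1.2 and 1.3].

**Theorem 1.** *The variable $L$ has a density $\varphi$, continuous off the origin, such that as $x\to\infty$*

$$
\varphi(x)\sim c_a\,x^{\frac{2a-1}{2(1-a)}}\,\mathcal E(x),\qquad 
\varphi(-x)\sim \widehat c_a\,x^{\frac{2a^2-3a-1}{2(1-a^2)}}\,\mathcal E(x),
$$

*where*

$$
c_a=\frac{2\,(a/\rho)^{\frac1{2(1-a)}}}{(1+a)\sqrt{2\pi(1-a)}},\qquad 
\widehat c_a=\frac{a^{\frac{1-3a}{2(1-a^2)}}\,\rho^{\frac{3-a}{2(1-a^2)}}}{2(1+a)^{\delta}\,\Gamma(\delta)\sqrt{2\pi(1-a)}}.
$$

If the first step is $+1$ with probability $q$, the limit has density $q\varphi(x)+(1-q)\varphi(-x)$. Theorem 1 therefore gives the tails for every initial bias.

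### Previous work

The proof in [9] has five stages.

1. It imports a nonlinear moment recurrence, derived in [7] from a distributional fixed-point equation.
2. It turns the recurrence into a second-order nonlinear differential equation and solves it.
3. It expands the moments to five terms, using Lagrange inversion and singularity analysis.
4. It estimates the moment generating function and its first two derivatives, using asymptotics of Prabhakar functions.
5. It applies the strong Tauberian theorem of Feigin and Yashchin, after a hypergeometric estimate on vertical lines.

I know of no other proof. Later papers on the limit law treat the local limit theorem and log-concavity [14], the number of modes [13], and the density at the origin [12].

### What is new

We replace these stages by an exact formula. Let $Y>0$ have the Mittag-Leffler law of index $a$, and let $f$ be its density. We use the classical facts that $f$ is continuous on $[0,\infty)$ and

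$$
\mathbb E Y^n=\frac{n!}{\Gamma(1+an)},\qquad 
f(x)\sim\frac{(ax)^{\frac{2a-1}{2(1-a)}}}{\sqrt{2\pi(1-a)}}\;e^{-\frac{1-a}{a}(ax)^{1/(1-a)}}\quad(x\to\infty). \tag{2}
$$

See [11], or [15, Ch. 2] for the equivalent statements about the positive stable variable $Y^{-1/a}$. The estimate is one application of Laplace's method to Zolotarev's integral for the stable density [10], [15]. Write

$$
f_t(x)=t^{-a}f(t^{-a}x)
$$

for the density of $t^aY$.

**Theorem 2.** *There are continuous real functions $\kappa_+,\kappa_-$ on $[0,\tau)$ such that $L$ has the density given, for $x>0$, by*

$$
\varphi(x)=\frac{2a}{1+a}f_\tau(x)+\int_0^\tau\kappa_+(t)f_t(x)\,dt,\qquad 
\varphi(-x)=\int_0^\tau\kappa_-(t)f_t(x)\,dt. \tag{3}
$$

*As $t\uparrow\tau$,*

$$
\kappa_-(t)\sim\frac{a\sin\pi\delta}{2\pi}\big((1+a)(\tau-t)\big)^{-\delta},\qquad 
\kappa_+(t)\sim-\frac{1-a}{1+3a}\,\kappa_-(t). \tag{4}
$$

Both tails follow from (3) and (4) by one leading-order computation. It also gives a refinement of Theorem 1, in which the left tail appears as a correction to the right tail:

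$$
\varphi(x)=\frac{2a}{1+a}f_\tau(x)-\Big(\frac{1-a}{1+3a}+o(1)\Big)\varphi(-x)\qquad(x\to\infty). \tag{5}
$$

Apart from basic analysis, the proofs of Theorems 1 and 2 use only (1), (2) and the existence of $L$. They use no result of [7] or [9], not even the existence of the density.

### Sources of the ideas

A remark at the end of Section 3 of [9] observes that a factorisation $L\overset d=XY$, with $X$ independent of $Y$, would give the logarithmic asymptotics of $\varphi$. The authors set this aside because simulations indicate that no such $X$ exists. Our starting point is that a signed law for $X$ does exist, and that it gives the exact asymptotics.

The map $T$ below is a reparametrisation of the incomplete beta integral in [9]. Lemma 4 recovers their Proposition 3.2 by a linear argument. The recursion behind that argument appears in [8], and the idea of simplifying such recursions by a change of variable goes back to Friedman [5]. Abelian integrals and conformal maps were used for urns in [4] and [3]. González Rangel [6] applies Schwarz–Christoffel maps to the Laplace transform of the walk.

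## 2. A change of variable

All powers are principal, with $\arg\in(-\pi,\pi]$. Let

$$
\beta=\frac{\pi}{2a}\in\Big(\frac\pi2,\pi\Big),\qquad \Sigma=\{w\neq0:\ 0<\arg w<\beta\}.
$$

On the closed convex sector $\overline\Sigma$, define

$$
h(w)=\frac{w^a}{\sqrt{1+w^{2a}}},\qquad T(w)=\tau+\int_0^w h(v)\,dv .
$$

The function $h$ is holomorphic in $\Sigma$. It is continuous on $\overline\Sigma$ except for an inverse square root singularity at $e^{i\beta}$. Hence $T$ is holomorphic in $\Sigma$ and continuous on $\overline\Sigma$.

Integration by parts, which uses $2a>1$, and the substitution $w^a=\tan\psi$ give

$$
\int_0^\infty(1-h(w))\,dw=\int_0^\infty w\,h'(w)\,dw=\int_0^{\pi/2}(\tan\psi)^{1/a}\cos\psi\,d\psi=\tau .
$$

Thus $T(w)=w+\int_w^\infty(1-h)$ for $w>0$. Expanding $h=(1+w^{-2a})^{-1/2}$ and continuing analytically, we get

$$
T(w)=w\,A(w^{-2a})\quad(w\in\overline\Sigma,\ |w|>1),\qquad A(y)=\sum_{j\ge0}\binom{-1/2}{j}\frac{y^j}{1-2aj}. \tag{6}
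$$

In particular, $T(w)=w+o(1)$ as $w\to\infty$.

**Lemma 3.** *The map $T$ is injective, and its image contains $\overline\Sigma$. Its inverse $w=w(t)$ is continuous on $\overline\Sigma$ and holomorphic in $\Sigma$. The inverse maps $[\tau,\infty)$ onto $[0,\infty)$, and it maps the ray $e^{i\beta}[0,\infty)$ into $e^{i\beta}(1,\infty)$.*

*Proof.* Since $0\le\arg(1+w^{2a})\le\arg w^{2a}\le\pi$, the values of $h$ lie in the closed first quadrant. They are nonzero for $w\ne0$. A difference quotient of $T$ is the average of $h$ over a segment, so it is nonzero. Hence $T$ is injective. Since $T(w)\to\infty$ as $w\to\infty$, the map $T$ is a homeomorphism onto a closed set.

The boundary of $\Sigma$ has three pieces.

- The half-line $[0,\infty)$ is mapped onto $[\tau,\infty)$.
- For $0<\sigma\le1$, we have $T(\sigma e^{i\beta})=\tau+ie^{i\beta}\int_0^\sigma v^a(1-v^{2a})^{-1/2}dv$. This has negative imaginary part, because $\cos\beta<0$.
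- For $\sigma\ge1$, the number $e^{-i\beta}T(\sigma e^{i\beta})$ is real, by (6). It is negative at $\sigma=1$ by the previous item, and it tends to $+\infty$. So the image of $e^{i\beta}(1,\infty)$ contains the ray $e^{i\beta}[0,\infty)$.

None of the three images meets $\Sigma$. Therefore $\Sigma\cap T(\Sigma)=\Sigma\cap T(\overline\Sigma)$ is both open and closed in $\Sigma$. It is nonempty by (6), so it equals $\Sigma$. Finally, an injective holomorphic map has a holomorphic inverse. ∎

For $t\in\overline\Sigma\setminus\{\tau\}$, with $w=w(t)$, define

$$
u_\pm(t)=\frac{\sqrt{1+w^{2a}}\pm1}{w^{1+a}} .
$$

These functions are continuous, holomorphic in $\Sigma$, and real on $(\tau,\infty)$. When $|w|>1$, put $z=w^{-a}$. Then (6) gives

$$
t\,u_\pm(t)=A(z^2)\big(\sqrt{1+z^2}\pm z\big). \tag{7}
$$

For large $|t|$, (6) also gives $t^{-a}=zA(z^2)^{-a}$. The right side is an odd real power series in $z$ with leading term $z$. So $z$ is a convergent odd real power series in $t^{-a}$. By (7), there are real numbers $m_k$ and a constant $C$ with $|m_k|\le C^k$ and

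$$
u_\pm(t)=\frac1t\sum_{k\ge0}m_k\,(\pm t^{-a})^k\qquad(t\in\overline\Sigma,\ |t|\text{ large}). \tag{8}
$$

## 3. One step of the walk is one derivative in $t$

**Lemma 4.** *For all real $r$ near $0$,*

$$
\mathbb E e^{rL}=\sum_{k\ge0}\frac{m_k\,r^k}{\Gamma(1+ak)}.
$$

*In particular, $\mathbb EL^k=m_k\,\mathbb EY^k$ for all $k\geq 0$.*

*Proof.* Let $\Phi_n(\theta)=\mathbb Ee^{\theta S_n}$. By (1),

$$
\Phi_{n+1}(\theta)=\cosh\theta\;\Phi_n(\theta)+\frac an\sinh\theta\;\Phi_n'(\theta),\qquad \Phi_1(\theta)=e^\theta .
$$

Fix a sign $\pm$. For real $t>\tau$, define $\theta=\theta(t)$ by $\sinh\theta=\pm w^{-a}$. Then

$$
\frac{dw}{dt}=\frac1{h(w)}=\cosh\theta,\qquad \frac{d\theta}{dt}=-\frac{a\sinh\theta}{w},
$$

so the recursion becomes

$$
\frac{d}{dt}\big[w^{-n}\Phi_n(\theta)\big]=-n\,w^{-n-1}\Phi_{n+1}(\theta),\qquad w^{-1}\Phi_1(\theta)=u_\pm(t).
$$

Hence $\Phi_{n+1}(\theta)=(-1)^n w^{n+1}u_\pm^{(n)}(t)/n!$. Differentiating (8) term by term, we obtain for large $t$

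$$
\Phi_{n+1}(\theta)=\Big(\frac wt\Big)^{n+1}\sum_{k\ge0}m_k\,(\pm t^{-a})^k\prod_{j=1}^n\Big(1+\frac{ak}j\Big). \tag{9}
$$

Given a small $r\ne0$, choose $t$ and the sign so that $\pm t^{-a}=rn^{-a}$. Call the resulting angle $\theta_n(r)$. As $n\to\infty$, $t$ is proportional to $n$ and $w=t+o(1)$. Therefore $(w/t)^{n+1}\to1$ and $\theta_n(r)\sim rn^{-a}$.

The quantity $n^{-ak}\prod_{j\le n}(1+ak/j)$ tends to $1/\Gamma(1+ak)$. It is at most $e^{ak}$, since $\sum_{j\le n}1/j\le1+\log n$. For $|r|<e^{-a}/C$, dominated convergence in (9) gives

$$
\mathbb E\,e^{\theta_n(r)S_{n+1}}\longrightarrow\sum_{k\ge0}\frac{m_kr^k}{\Gamma(1+ak)} .
$$

The variables $e^{\theta_n(r)S_{n+1}}$ converge almost surely to $e^{rL}$. If $3|r|<e^{-a}/C$, their second moments are bounded, because $e^{2\theta_n(r)S_{n+1}}\le1+e^{\theta_n(3r)S_{n+1}}$ for large $n$. So their expectations converge to $\mathbb Ee^{rL}$. ∎

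## 4. Proof of Theorem 2

Define

$$
\kappa_\pm(t)=-\frac a\pi\,\operatorname{Im}u_\pm(t),\qquad 0\le t<\tau .
$$

**Behaviour at $\tau$.** As $t\to\tau$ in $\overline\Sigma$, we have $w\to0$. Integrating $h(w)=w^a-\frac12w^{3a}+\cdots$ gives

$$
(1+a)(t-\tau)=w^{1+a}\Big(1-\frac{1+a}{2(1+3a)}\,w^{2a}+O(|w|^{4a})\Big). \tag{10}
$$

By definition, $u_-\sim\frac12w^{a-1}$ and $u_+=2w^{-1-a}+u_-$. Combining these with (10),

$$
u_-(t)=O(|t-\tau|^{-\delta}),\qquad u_+(t)=\frac{2}{(1+a)(t-\tau)}-\Big(\frac{1-a}{1+3a}+o(1)\Big)u_-(t). \tag{11}
$$

Now let $t\uparrow\tau$ along the real axis. Since $0\le(1+a)\arg w<3\pi/2$, equation (10) forces $(1+a)\arg w\to\pi$. Hence

$$
u_-(t)\sim\tfrac12\,e^{-i\pi\delta}\big((1+a)(\tau-t)\big)^{-\delta}.
$$

The pole term in (11) is real for real $t$, so taking imaginary parts proves (4). In particular, $\kappa_+$ and $\kappa_-$ are integrable.

**The contour integral.** Fix an integer $n\ge0$ and put

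$$
F(t)=(t^a)^n\,u_+(t)+(-t^a)^n\,u_-(t).
$$

Take $R$ large and $\varepsilon$ small. By Cauchy's theorem, the integral of $F$ around the boundary of $\{t\in\Sigma:\ |t|<R,\ |t-\tau|>\varepsilon\}$ is zero. Orient this boundary positively. Its five pieces contribute the following *imaginary parts*.

1. The segment $[0,\tau-\varepsilon]$ contributes $-\frac\pi a\int_0^{\tau-\varepsilon}t^{an}\big(\kappa_+(t)+(-1)^n\kappa_-(t)\big)\,dt$.

2. The small semicircle is traversed clockwise. By (11), it contributes $-\frac{2\pi}{1+a}\tau^{an}+o(1)$ as $\varepsilon\to0$.

3. The segment $[\tau+\varepsilon,R]$ contributes $0$, since $F$ is real there.

4. By (8), the large arc contributes
$$
2\sum_{k\equiv n\ (\mathrm{mod}\ 2)}m_kR^{a(n-k)}\int_0^\beta\cos\big(a(n-k)\psi\big)\,d\psi=2\beta m_n=\frac\pi a\,m_n .
$$
The terms with $k\ne n$ vanish because $a(n-k)\beta\in\pi\mathbb Z$.

5. The segment on the ray $\arg t=\beta$ contributes $0$. Indeed, by Lemma 3, $z=w^{-a}$ is purely imaginary there and $|z|<1$. So $tu_+$ and $tu_-$ are complex conjugates, by (7). So are $t^a$ and $-t^a$. Thus $tF(t)$ is real, and so is $dt/t$.

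Adding these and letting $\varepsilon\to0$, we find

$$
m_n=\frac{2a}{1+a}\,\tau^{an}+\int_0^\tau t^{an}\big(\kappa_+(t)+(-1)^n\kappa_-(t)\big)\,dt\qquad(n\ge0). \tag{12}
$$

**Identification of the law.** Define $\varphi$ by (3). It is continuous off the origin by dominated convergence, because $f_t(x)\le x^{-1}\sup_y yf(y)$. For $r>0$, (2) gives

$$
\int e^{r|x|}|\varphi(x)|\,dx\le\big(1+\|\kappa_+\|_1+\|\kappa_-\|_1\big)\,\mathbb Ee^{r\rho Y}<\infty .
$$

By Fubini's theorem, (12) and Lemma 4,

$$
\int x^n\varphi(x)\,dx=m_n\,\mathbb EY^n=\mathbb EL^n\qquad(n\ge0).
$$

The Fourier transforms of the signed measure $\varphi(x)\,dx$ and of the law of $L$ are thus analytic in a strip around $\mathbb R$, with the same Taylor series at $0$. They coincide, so $\varphi$ is a density of $L$. ∎

## 5. Proof of Theorem 1

Put

$$
b=\frac a{1-a},\qquad s=\Big(\frac{ax}\tau\Big)^{\frac1{1-a}},\qquad y(t)=\frac\tau b\Big(\Big(\frac\tau t\Big)^b-1\Big).
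$$

For $0<t\le\tau$ we have $t^{-a}x\ge x/\rho$. So (2) applies uniformly in $t$ as $x\to\infty$, and gives

$$
f_\tau(x)\sim\frac{(a/\rho)^{\frac1{2(1-a)}}}{a\sqrt{2\pi(1-a)}}\;x^{\frac{2a-1}{2(1-a)}}\,\mathcal E(x),\qquad 
\frac{f_t(x)}{f_\tau(x)}=(1+o(1))\Big(\frac\tau t\Big)^{b/2}e^{-s\,y(t)}. \tag{13}
$$

Let $\kappa$ be continuous on $[0,\tau)$, with $\kappa(t)\sim c\,(\tau-t)^{-\delta}$ as $t\uparrow\tau$ and $c\ne0$. Substituting $y=y(t)$,

$$
\int_0^\tau\kappa(t)\Big(\frac\tau t\Big)^{b/2}e^{-sy(t)}\,dt=\int_0^\infty K(y)\,e^{-sy}\,dy,\qquad K(y(t))=\kappa(t)\Big(\frac t\tau\Big)^{1+b/2}.
$$

Since $y(t)\sim\tau-t$ near $\tau$, we have $K(y)\sim cy^{-\delta}$ as $y\to0$. Also $K(y)=O(1+y^{-\delta})$ on $(0,\infty)$. After rescaling $y$ by $s$, dominated convergence shows that the integral is asymptotic to $c\,\Gamma(1-\delta)s^{\delta-1}$. The same argument applies to $|\kappa|$, so the uniform $o(1)$ in (13) is negligible. Therefore

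$$
\int_0^\tau\kappa(t)f_t(x)\,dt\sim c\,\Gamma(1-\delta)\,s^{\delta-1}f_\tau(x). \tag{14}
$$

Apply (14) to $\kappa_-$. By (3), (4) and the identity $\Gamma(\delta)\Gamma(1-\delta)=\pi/\sin\pi\delta$,

$$
\varphi(-x)\sim\frac{a}{2(1+a)^\delta\,\Gamma(\delta)}\Big(\frac{ax}{\tau}\Big)^{-\frac{2a}{1-a^2}}f_\tau(x). \tag{15}
$$

Applying (14) to $\kappa_+$ gives (5). Since $\varphi(-x)=o(f_\tau(x))$ by (15), it follows that

$$
\varphi(x)\sim\frac{2a}{1+a}f_\tau(x). \tag{16}
$$

Inserting the first formula of (13) and $\tau=\rho^{1/a}$ into (15) and (16) gives the stated exponents and constants. ∎

## 6. Complements

These remarks are not needed for Theorems 1 and 2. The first settles the factorisation question raised in [9]. The other two recover the remaining theorems of that paper.

**The mixture must be signed.** By (12), $(m_n)$ is the moment sequence of a signed measure on $[-\rho,\rho]$. By (4), this measure has negative density just to the left of $\rho$. A positive measure with the same moments would have compact support, since $|m_n|\le C^n$. It would then equal our measure, by the Weierstrass approximation theorem. So $(m_n)$ is not a Hamburger moment sequence, as the simulations in [9] indicated.

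**Moments to all orders.** Let $\gamma=1-\delta=2a/(1+a)$. The bracket in (10) is a convergent power series in $w^{2a}$. Raising (10) to the power $\gamma$ and inverting shows that, for $t$ just below $\tau$, $w^{2a}$ is a convergent power series in $(\tau-t)^\gamma$. The same then holds for $(t-\tau)u_\pm(t)$, whose constant terms are real. Thus, near $\tau$,

$$
\kappa_\pm(t)=\sum_{j\ge1}d_j^\pm(\tau-t)^{j\gamma-1},
$$

with $d_1^\pm$ given by (4). For each fixed $J$, (12) and Lemma 4 now yield

$$
\mathbb EL^n=\frac{n!\,\rho^n}{\Gamma(1+an)}\Big(\frac{2a}{1+a}+\sum_{1\le j<J}\big(d_j^++(-1)^nd_j^-\big)\,\tau^{j\gamma}\,\mathrm B(1+an,j\gamma)+O(n^{-J\gamma})\Big).
$$

Since $3\gamma>2$, the case $J=3$ and Stirling's formula give the moment expansion [9, Thm 3.1].

**Unimodality.** The law of $L$ is unimodal [9, Thm 1.1]. The argument is independent of the tails, and what follows is only a condensed form of the induction in [9]. Put

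$$
D_n(k)=\mathbb P(S_n=2k+2-n)-\mathbb P(S_n=2k-n).
$$

This vanishes unless $0\le k\le n$, and $D_n(n)\le0$. By (1),

$$
D_{n+1}(k)=\Big(p-\frac{a(k+1)}n\Big)D_n(k)+\Big(1-p+\frac{a(k-1)}n\Big)D_n(k-1).
$$

Every coefficient of a nonzero term is positive, except possibly the coefficient $1-p-a/n$ of $D_n(n)$ in $D_{n+1}(n)$. As long as that coefficient is negative, the property "$D_n(k)\ge0$ for all $k<n$", true for $n=1$, passes from $n$ to $n+1$.

From then on all these coefficients are nonnegative. If $D_n(k)\ge0$ for $k<j$ and $D_n(k)\le0$ for $k\ge j$, then $D_{n+1}(k)\ge0$ for $k<j$ and $D_{n+1}(k)\le0$ for $k>j$. Hence every $S_n$ is unimodal on its lattice.

Let $V$ be uniform on $[-1,1]$ and independent of the walk. The variables $n^{-a}(S_n+V)$ have unimodal densities and converge to $L$. Weak limits of unimodal laws are unimodal, so $L$ is unimodal.
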